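\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\GHilb}{\mathrm{GHilb}}
\newcommand{\CHilb}{\mathrm{CHilb}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\Res}{Res}

\title[The range of the multiple-point residue formula]{The exact range of the multiple-point residue formula in each codimension}
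\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the residual polynomial of the $k$-fold points of holomorphic maps of codimension $\ell$ is given by the residue formula of B\'erczi and Szenes, that is, by the Morin Thom polynomial predicted by Rim\'anyi. This happens if and only if $k\le 23$ for $\ell=1$, $k\le 13$ for $\ell=2$, and $k\le 8$ for $\ell\ge3$. The proof expresses the residual polynomial as an integral over a virtual class on the punctual Hilbert scheme, and locates the first non-curvilinear contributions among the germs of corank four.
\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

Consider a proper holomorphic map $f:M\to N$ of complex manifolds, of codimension $\ell=\dim N-\dim M\ge1$. If $f$ is generic, the points of $N$ with $k$ distinct preimages form a locus of codimension $k\ell$. Let $n_k\in H^{2k\ell}(N)$ be $k!$ times the class of its closure. The \emph{multiple-point problem} asks for $n_k$ in terms of the classes $c_i=c_i(f^*TN-TM)$. For instance, $n_2=(f_*1)^2-f_*c_\ell$.

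A neighbouring problem concerns the points of the source at which a map of codimension $\kappa\ge 0$ has the Morin singularity $A_d$, with local algebra $\CC[x]/(x^{d+1})$. The class of this locus is the \emph{Thom polynomial} $\Tp^\kappa_{A_d}(c_1,c_2,\dots)$. B\'erczi and Szenes \cite{BS12} expressed it as an iterated residue.

For maps of corank one, multiple-point theory was developed by Kleiman \cite{Kl1,Kl2}. Rim\'anyi \cite{Rim02} obtained formulas beyond corank one for $\ell=1$. Kazarian \cite{Kaz} found the general shape of the answer,
\begin{equation}\label{eq:sieve}
n_k=\sum_{\{\alpha_1,\dots,\alpha_s\}} f_*R^\ell_{|\alpha_1|}\cdots f_*R^\ell_{|\alpha_s|}.
\end{equation}
The sum runs over the set partitions of $\{1,\dots,k\}$, and the \emph{residual polynomial} $R_k^\ell$ has degree $(k-1)\ell$ in the $c_i$. Ohmoto \cite{Ohm} proved this in the algebraic setting. Rim\'anyi's conjecture links the two problems:
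\begin{equation}\label{eq:conj}
R^\ell_k=(-1)^{k-1}(k-1)!\;\Tp^{\ell-1}_{A_{k-1}}.
\end{equation}
Marangell and Rim\'anyi \cite{MR} proved it for $k\le7$. The main theorems of B\'erczi and Szenes \cite[Theorems 1.1, 1.2]{BS21} assert it, with the resulting residue formula, for all $k$ and $\ell$.

We decide \eqref{eq:conj} for every pair $(k,\ell)$. It fails in every codimension, but it survives much longer in codimensions one and two than in the others.

\begin{theorem}\label{thm:main}
Put $k_1=24$, $k_2=14$, and $k_\ell=9$ for $\ell\ge3$. The identity \eqref{eq:conj} holds if and only if $k<k_\ell$. More precisely:
\begin{enumerate}
\item If $2\le k<k_\ell$ and $d=k-1$, then
\[
R_k^\ell=d!\,\Res_{\mathbf z=\infty}
\frac{\widehat Q_d(\mathbf z)\prod_{i<j}(z_i-z_j)}{\prod_{i\le j,\ i+j\le l\le d}(z_i+z_j-z_l)}
\prod_{i=1}^d c\Big(\frac1{z_i}\Big)z_i^{\ell-1}\,dz_i .
\]
\item If $k\ge k_\ell$, then substituting the right-hand sides of \eqref{eq:conj} into \eqref{eq:sieve} gives a wrong value of $n_k$. This happens for some proper stable map of codimension $\ell$, and also for some map of projective manifolds with finitely many $k$-fold points, all transversal.
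\end{enumerate}
\end{theorem}

Some comments on the statement:
\begin{itemize}
\item Here $c(1/z)=\sum c_iz^{-i}$, and the residue is $(-1)^d$ times the coefficient of $(z_1\cdots z_d)^{-1}$ in the expansion for $|z_1|\ll\dots\ll|z_d|$. The polynomial $\widehat Q_d$ is the multidegree of a Borel orbit defined in \cite{BS12}. The main theorem of \cite{BS12} says that the displayed residue equals $(-1)^d\Tp^{\ell-1}_{A_d}$.
\item The normalisation in \eqref{eq:conj} is that of \cite{MR}; the constant is omitted in \cite{BS21}. No other constant can work, by Lemma \ref{lem:theta}(2) in source dimension one.
\item The argument of \cite{BS21} uses the claim that every punctual limit of $k$-fold points of a stable map is a limit of curvilinear schemes (Step 4 in \S2 there). The local algebras of \S\ref{sec:test} violate this claim.
\end{itemize}

We also identify the first correction term up to a positive factor.

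\begin{theorem}\label{thm:first}
Let $\ell\in\{1,2,3\}$ and $k=k_\ell$. Then
\[
(-1)^{k-1}R_k^\ell=(k-1)!\,\Tp^{\ell-1}_{A_{k-1}}+\mu_\ell E_\ell
\]
for a positive integer $\mu_\ell$. Here $E_3=\det(c_{6+j-i})_{1\le i,j\le4}$. For $\ell=1,2$, $E_\ell$ is the unique homogeneous polynomial of degree $(k-1)\ell$ such that
\[
E_\ell(c(V-T))=\Eu(T^*\otimes V)\;c_{8-\ell}(\Sym^2T^*-V^*)
\]
for all bundles $T$ and $V$ of ranks $4$ and $\ell+3$, where $\Eu$ is the Euler class.
\end{theorem}

We outline the argument in \S\ref{sec:strategy} and fix the definitions in \S\ref{sec:background}. In \S\ref{sec:push} we prove \eqref{eq:sieve} together with a formula for $R_k^\ell$ that is valid for all $k$. Dimension estimates occupy \S\ref{sec:hilb} and \S\ref{sec:model}, and the non-vanishing result is in \S\ref{sec:test}. The theorems are deduced in \S\ref{sec:proof}.

\section{Overview of the strategy}\label{sec:strategy}

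\noindent\textbf{Step 1: A virtual Thom polynomial.} We replace $M$ by $a$ disjoint copies of itself and take the term linear in $a$, as in the replica trick of statistical physics. This shows that $(-1)^{k-1}R_k^\ell$ is the Thom polynomial, in codimension $\kappa=\ell-1$, of a virtual class on the smoothable punctual Hilbert scheme. The class is defined by the trace section, which Haiman \cite{Hai} used for surfaces. Its curvilinear part gives the right-hand side of \eqref{eq:conj}.

\smallskip
\noindent\textbf{Step 2: Exotic components.} The remainder is supported on the germs of codimension $\kappa$ whose local algebra has length at least $k$. Only the components of this locus that are at least as large as the Morin component can contribute. We call them exotic. Hilbert schemes of rational double points exclude coranks two and three in the range that we need. Corank four is handled by one blow-up and Gorenstein duality.

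\smallskip
\noindent\textbf{Step 3: The first exotic components.} They consist of germs $(\CC^4,0)\to(\CC^{\ell+3},0)$ whose coordinate functions have, after a linear change of the target, the orders $d_i$ below.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
\ell&(d_1,\dots,d_{\ell+3})&\text{length }k_\ell&\text{codimension }(k_\ell-1)\ell\\ \hline
1&(2,2,2,3)&24&23\\
2&(2,2,2,2,3)&14&26\\
3&(2,2,2,2,2,2)&9&24
\end{array}
\end{equation}
Counting parameters in such families to find algebras that are not limits of curvilinear ones is an idea of Granger \cite{Gra} and Iarrobino \cite{Iar}, and we claim no novelty for the three families themselves. Our task is to show that nothing occurs earlier.

\smallskip
\noindent\textbf{Step 4: Non-vanishing.} For $k>k_\ell$ we give the initial forms a common zero and attach a curvilinear tail in its direction. Other exotic components may have excess dimension, and their contributions have no evident sign. We therefore restrict to a torus-fixed family that avoids them, in the spirit of Rim\'anyi's restriction method \cite{Rim01}.

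\section{Multipoint classes and Thom polynomials}\label{sec:background}

We use cohomology and Borel--Moore homology with rational coefficients. For a continuous section $\sigma$ of a complex bundle $F$, we write $\Eu(F,\sigma)$ for the Euler class localised on the zero set. Suppose $\sigma$ is holomorphic on a variety $X$. Then a component of the zero set of the expected dimension has positive integer multiplicity in $\Eu(F,\sigma)\cap[X]$ \cite[\S\S7.1, 14.1]{Ful}.

\subsection{Multipoint classes}
For a complex manifold $X$, let $\GHilb^k(X)\subset X^k\times\Hilb^k(X)$ be the closure of the set of ordered $k$-tuples of distinct points. It is proper over $X^k$. We denote its points by $(x_1,\dots,x_k;\xi)$, or simply by $\xi$. The tautological bundle $B$ has fibre $H^0(\OO_\xi)$. It splits as $B=\CC\oplus B'$, where $B'$ consists of the functions vanishing at $x_1$.

\begin{lemma}\label{lem:hyp}
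If a holomorphic function $h$ vanishes transversally along $X'\subset X$, then $\Eu(B,h)\cap[\GHilb^k(X)]=[\GHilb^k(X')]$.
\end{lemma}

\begin{proof}
Suppose $\xi\subset X'$ is a limit of reduced subschemes of $X$. Applying a local retraction onto $X'$ shows that it is a limit of reduced subschemes of $X'$. So the zero set is $\GHilb^k(X')$. The section is transversal at the reduced schemes.
\end{proof}

We define $n_k$ through tautological bundles, as in \cite{BS21,Ohm}. A partition of unity gives a $C^\infty$ family of holomorphic charts $\log_y$ on $N$. The chart $\log_y$ is centred at $y$, takes values in $T_yN$, and has the identity as its differential at $y$. For a holomorphic map $\phi:X\to N$, the formula $\sigma(\xi,y)=(\log_y\circ\,\phi)|_\xi$ defines a section of $B\otimes TN$ on a neighbourhood of its zero set
\[
\GHilb^k(\phi)=\{(\xi,y)\in\GHilb^k(X)\times N:\ \xi\subset\phi^{-1}(y)\}.
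\]
Put $[\GHilb^k(\phi)]^{\vir}=\Eu(B\otimes TN,\sigma)\cap[\GHilb^k(X)\times N]$. For proper $f$, we define $n_k(f)$ as the push-forward of $[\GHilb^k(f)]^{\vir}$ to $N$, and we set $n_0=1$.

Call $f$ \emph{$k$-generic} if the reduced schemes are dense in $\GHilb^k(f)$ and $\sigma$ is transversal at them. Then the virtual class is the fundamental class, and $n_k(f)$ has the geometric meaning given in the introduction.

A finite map is \emph{stable} if all its multigerms are stable. By Mather's criterion \cite{MNB}, this means that
\begin{equation}\label{eq:mather}
H^0(TM|_\xi)\oplus T_yN\longrightarrow H^0(f^*TN|_\xi)
\end{equation}
is onto for every scheme-theoretic fibre $\xi=f^{-1}(y)$. It is then onto for every subscheme of a fibre.

\begin{lemma}
A proper stable map is $k$-generic for all $k$.
\end{lemma}

\begin{proof}
For reduced $\xi$, the surjectivity of \eqref{eq:mather} is the transversality of $\sigma$. Now let $(\xi,y)\in\GHilb^k(f)$ be arbitrary, and work in local coordinates. Let $v$ range over a finite-dimensional space of vector fields near $\xi$ that maps onto $H^0(TM|_\xi)$. For $\xi'=\xi$, the equation $(f\circ(\mathrm{id}+v)-y')|_{\xi'}=0$ in the unknowns $(v,y')$ is submersive at $(0,y)$. So it has a nearby solution for every $\xi'$ near $\xi$. Taking $\xi'$ reduced, we obtain reduced schemes $(\mathrm{id}+v)(\xi')\subset f^{-1}(y')$ converging to $\xi$.
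\end{proof}

\subsection{Germs and Thom polynomials}\label{sec:germs}
Let $T=\CC^m$ and $V=\CC^n$, with $\kappa=n-m\ge0$. Let $\OO=\CC[[x_1,\dots,x_m]]$, with maximal ideal $\mm$. The punctual Hilbert scheme $\Hilb_0^k(T)$ parametrises the ideals of colength $k$ in $\OO$. The closure $\CHilb^k(T)$ of its curvilinear locus has dimension $(m-1)(k-1)$.

Let $J=J(m,n)$ be the space of polynomial germs $g:(T,0)\to(V,0)$ of degree at most $\nu$, where $\nu$ is very large compared with $k$. Put
\[
\delta(g)=\dim\OO/(g),\qquad W_k=\{g\in J:\delta(g)\ge k\},\qquad e_k=(k-1)(\kappa+1).
\]
The set $W_k$ is the image of the vector bundle $\{(I,g):(g)\subset I\}$ over $\Hilb_0^k(T)$, whose fibres have codimension $n(k-1)$ in $J$. In particular $W_k$ is closed. Its germs of corank at most one are dense in a single component, of codimension $e_k$, which we call the \emph{Morin component}. This is the birational image of the bundle over $\CHilb^k(T)$. Its $\mathrm{GL}(T)\times\mathrm{GL}(V)$-equivariant class is therefore
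\begin{equation}\label{eq:damon}
\Tp^\kappa_{A_{k-1}}(c(V-T))=\int_{\CHilb^k(T)}\Eu(B'\otimes V);
\end{equation}
see \cite{BS12,FR}.

Membership in $W_k$ depends only on $g$ modulo $\mm^k$. Hence every component of $W_k$ contains a germ with $g_i=x_i^k+(\text{terms of lower degree})$ for $i\le m$. By B\'ezout's theorem and semicontinuity, the general member of every component satisfies
\begin{equation}\label{eq:finite}
\dim\OO/(g_1,\dots,g_m)\le k^m .
\end{equation}
So the lengths that occur below are bounded independently of $\nu$, and codimensions may be counted in power series. It also follows that $\codim W_{k^m+1}>\codim W_k$. Thus $\codim W_k\to\infty$.

\section{The residual polynomial as a punctual integral}\label{sec:push}

\subsection{The trace section}
The formula $\tau(h)=\sum_ih(x_i)$ defines a section $\tau$ of $B'^*$ on $\GHilb^k(X)$. It vanishes exactly where $x_1=\dots=x_k$, as one sees by evaluating it on idempotents.

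Let $P_k(T)\subset\GHilb^k(T)$ be the locus $x_1=0$. It is irreducible of dimension $m(k-1)$. The zero set $Z_k(T)$ of $\tau$ on $P_k(T)$ is the set of smoothable points of $\Hilb_0^k(T)$. Working equivariantly, define
\[
[Z_k(T)]^{\vir}=\Eu(B'^*,\tau)\cap[P_k(T)],\qquad
\Theta_k(T,V)=\int_{[Z_k(T)]^{\vir}}\Eu(B'\otimes V).
\]
The virtual dimension is $(m-1)(k-1)$, and $\Theta_k$ has degree $e_k$.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item We have $\Theta_k(T,V)=\Theta_k^\kappa(c(V-T))$ for a polynomial $\Theta^\kappa_k$ that depends only on $k$ and $\kappa$.
\item The component $\CHilb^k(T)$ has multiplicity $(k-1)!$ in $[Z_k(T)]^{\vir}$.
\item Put $D_k^\kappa=\Theta_k^\kappa-(k-1)!\,\Tp^\kappa_{A_{k-1}}$. If $D_k^\kappa\ne0$, then $D_k^{\kappa+1}\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L$ be a line. The projection to $L$ is a section of $B'\otimes L$ on $P_k(T\oplus L)$. It cuts out $[P_k(T)]$, by the proof of Lemma \ref{lem:hyp}. Hence $\Theta_k(T\oplus L,V\oplus L)=\Theta_k(T,V)$. Now regard $T$ and $V$ as bundles on a finite approximation of the classifying space. By the splitting principle we may add any bundle to both. So we may make $T$ trivial, which proves the claim.

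(2) Near a curvilinear scheme, some linear coordinate $x$ embeds $\xi$ in $\CC$. Coordinates on $P_k(T)$ are the values $t_2,\dots,t_k$ of $x$ at the points, together with the coefficients of the polynomials in $x$ that represent the other linear coordinates on $\xi$. In the basis $x,\dots,x^{k-1}$ of $B'$, the components of $\tau$ are the power sums of degrees $1,\dots,k-1$ in $t_2,\dots,t_k$. They define a scheme of length $(k-1)!$.

(3) The class $\Eu(B'\otimes V)$ is the coefficient of $c_1(L)^{k-1}$ in $\Eu(B'\otimes(V\oplus L))$. By \eqref{eq:damon}, $D_k^\kappa(c(V-T))$ is thus a coefficient of $D_k^{\kappa+1}(c(V+L-T))$.
\end{proof}

\subsection{The push-forward formula}

\begin{theorem}\label{thm:virtual}
Formula \eqref{eq:sieve} holds for every proper holomorphic map of codimension $\ell\ge1$, with $R_k^\ell=(-1)^{k-1}\Theta_k^{\ell-1}$.
\end{theorem}

\begin{proof}
Put $\mathcal N=\sum_{k\ge0}n_k(f)w^k/k!$. By the exponential formula, we must show that the coefficient of $w^k/k!$ in $\log\mathcal N$ is $(-1)^{k-1}f_*\Theta_k^{\ell-1}$.

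Let $X=M\times\CC$, with coordinate $z$ on the second factor, and let $\phi(x,z)=f(x)$. Let $\CC^*$ scale the second factor with weight $s$. The values of $z$ at the $k$ points define a proper equivariant map $p:\GHilb^k(\phi)\to\CC^k\times N$. Set
\[
\Phi(s,u)=p_*\Big(\sum_{i=0}^k u^ic_{k-i}(B)\cap[\GHilb^k(\phi)]^{\vir}\Big)\in H^*(N)[s,u],
\]
and let $\Phi_i$ be the coefficient of $u^is^{k-i}$.

Let $a\ge1$ be an integer. Then $z^a$ is an invariant section of $B\otimes\CC_{as}$, and its zero set lies over $0\in\CC^k$. Therefore $\Phi(s,as)=s^k\beta_a(s)$, where $\beta_a(s)$ is the push-forward to $N$ of
\[
\Eu(B\otimes\CC_{as},z^a)\cap[\GHilb^k(\phi)]^{\vir}.
\]
In particular $\sum_ia^i\Phi_i=\beta_a(0)$.

To compute $\beta_a(0)$, forget the action and deform the section through $z^a-c$, $0\le c\le1$. The zero sets stay over the closed unit polydisc, so they remain proper over $N$. By Lemma \ref{lem:hyp}, $\beta_a(0)$ is the class $n_k$ of the map $M\times\{z^a=1\}\to N$. The space $\GHilb^k$ of these $a$ copies of $M$ is a disjoint union of products $\prod_{i=1}^a\GHilb^{r_i}(M)$, one for each distribution of the $k$ labels among the copies. The bundle $B$ and the section $\sigma$ split accordingly. So $\sum_ia^i\Phi_i$ is the coefficient of $w^k/k!$ in $\mathcal N^a$. Both are polynomials in $a$. Comparing their linear terms, we find that $\Phi_1$ is the coefficient of $w^k/k!$ in $\log\mathcal N$.

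Finally, $c_{k-1}(B)=(-1)^{k-1}\Eu(B'^*)$, and $\tau$ localises this class to the punctual locus. The component of $\sigma$ in the summand $TN$ of $B\otimes TN$ cuts out $y=\phi(x_1)$ transversally. We are left with the class
\[
(-1)^{k-1}\,\Eu(B'\otimes\phi^*TN)\,\Eu(B'^*,\tau)\cap[\GHilb^k(X)]
\]
on the punctual locus. Let $\theta(s)\in H^*(M)[s]$ be its push-forward to $X$. The map $X\to\CC^k\times N$ is the product of the diagonal $\CC\to\CC^k$ and $f$. So the coefficient of $u$ in $\Phi$ is $s^{k-1}f_*\theta(s)$, and $\Phi_1=f_*\theta(0)$.

A family of charts $\log_x$ on $X$ identifies $\GHilb^k(X)$, near the punctual locus, with the bundle over $X$ with fibres $P_k(T_xX)$. This identification respects $B'$, $\tau$ and the fundamental class. Hence
\[
\theta(0)=(-1)^{k-1}\Theta_k(TM\oplus\CC,f^*TN)=(-1)^{k-1}\Theta_k^{\ell-1}(c(f)).\qedhere
\]
\end{proof}

Thus \eqref{eq:conj} says that $D_k^{\ell-1}=0$. The next proposition shows that the residual polynomials are unique, and that any error in them is visible on actual maps.

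\begin{proposition}\label{prop:detect}
Let $k\ge2$, and let $\widetilde R_i$, $i\le k$, be homogeneous polynomials of degrees $(i-1)\ell$ with $\widetilde R_k\ne R_k^\ell$. Then \eqref{eq:sieve}, written with the $\widetilde R_i$, fails for a $k$-generic map from a projective manifold to $\PP^{k\ell}$. It also fails for a proper stable map.
\end{proposition}

\begin{proof}
Put $m=(k-1)\ell$ and $n=k\ell$. The products of projective spaces detect all Chern numbers \cite[\S16]{MS}. So there is such a product $X$, of dimension $m$, with
\[
\epsilon=\int_X(R_k^\ell-\widetilde R_k)(c(-TX))\ne0 .
\]
Let $L=\OO(d,\dots,d)$ with $d$ large, and let $\lambda=c_1(L)$. In both constructions below, $h$ is the hyperplane class of the target.

First let $f:X\to\PP^n$ be given by $n+1$ general sections of $L$. Each pair $(\xi,y)$ imposes $kn$ independent linear conditions on the sections, and $\GHilb^k(X)\times\PP^n$ has dimension $kn$. By a dimension count and generic smoothness, $\GHilb^k(f)$ is finite and $f$ is $k$-generic. We have $c(f)=(1+\lambda)^{n+1}/c(TX)$, and $f_*\alpha=h^{\ell+i}\int_X\alpha\lambda^{m-i}$ for $\alpha$ of degree $i$. So the error in \eqref{eq:sieve} is $h^n$ times a polynomial in $d$. At $d=0$, the push-forwards of all classes of degree less than $m$ vanish. The constant term of the polynomial is therefore $\epsilon$, and the error is nonzero for large $d$.

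Next let $N=\PP(H^0(L)^n)$, let $M\subset X\times N$ be the universal zero locus, and let $f$ be the projection. Now $c(f)=(1+\lambda+h)^n/c(TX)$ and $f_*\alpha=\int_X\alpha\,(\lambda+h)^n$. Again the error is $h^n$ times a polynomial in $d$ with constant term $\epsilon$.

Let $N^\circ\subset N$ be the open set over which the fibres have length at most $d+1$. The sections of $L$ restrict surjectively to such fibres, so $f$ is stable over $N^\circ$ by \eqref{eq:mather}. Choose $r$ such that $W_r\subset J(m,n)$ has codimension greater than $m+n$, and take $d\ge kr$. Fibres with $k+1$ distinct points occur in codimension at least $(k+1)\ell>n$. Fibres with a point of multiplicity at least $r$ also occur in codimension greater than $n$. Hence $N\setminus N^\circ$ has codimension greater than $n$, and $h^n\ne0$ on $N^\circ$.
\end{proof}

\subsection{Exotic components}

\begin{definition}
An irreducible component of $W_k$ is \emph{exotic} if it has codimension at most $e_k$ and is not the Morin component. It is \emph{regular} if, in addition, its codimension is exactly $e_k$ and its general member has a smoothable local algebra of length exactly $k$.
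\end{definition}

\begin{lemma}\label{lem:support}
Let $U\subset J$ be open and invariant under a connected subgroup $H$ of $\mathrm{GL}(T)\times\mathrm{GL}(V)$. Suppose that every exotic component meeting $U$ is regular. Then
\[
D_k^\kappa|_U=\sum_Y\mu_Y[Y\cap U]\quad\text{in }H^*_H(U),
\]
where $Y$ runs over these components and the $\mu_Y$ are positive integers.
\end{lemma}

\begin{proof}
Consider the vector bundle $\mathcal I=\{(I,g):(g)\subset I\}$ over $Z_k(T)$. The class $\Theta_k(T,V)$ is obtained by pulling $[Z_k(T)]^{\vir}$ back to $\mathcal I$ and pushing it forward to $J$. So it comes from a class on $W_k$, of codimension $e_k$ in $J$. On $U$ it is therefore a combination of the Morin component and the exotic components.

The general member $g$ of such a component $Y$ has the single preimage $((g),g)$ in $\mathcal I$. So exactly one component of $\mathcal I$ dominates $Y$, and it does so birationally. It lies over a component of $Z_k(T)$ of the expected dimension. The coefficient of $Y$ is the multiplicity of that component, which is positive. For the Morin component it is $(k-1)!$.
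\end{proof}

\section{Dimension estimates on punctual Hilbert schemes}\label{sec:hilb}

Call a subset of $\Hilb_0^k(\CC^m)$ \emph{small} if its closure has dimension less than $(m-1)(k-1)$. An ideal of embedding dimension $r$ is given by an ideal in $r$ of the coordinates, together with the images of the other $m-r$ coordinates in the quotient. The latter contribute $(m-r)(k-1)$ parameters. So for a class of algebras of embedding dimension $r$, it suffices to check smallness when $m=r$. In particular, the ideals of embedding dimension two form a small set, since $\Hilb^k_0(\CC^2)$ is irreducible \cite{Bri}.

\subsection{Rational double points}
The next proof uses the usual comparison with invariant ideals in the plane \cite{Nak,CGGS}.

\begin{lemma}\label{lem:rdp}
The ideals of embedding dimension three whose algebra is a quotient of the local ring of a rational double point form a small set.
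\end{lemma}

\begin{proof}
Let $G\subset\mathrm{SL}_2$ be finite, with standard representation $\rho$. We first show that the ideals $I$ of colength $k$ in $\CC[[u,v]]^G$ form a set of dimension at most $k$.

Such an ideal is the invariant part of its extension $\tilde I$ to $\CC[[u,v]]$. The extension is a punctual point of the smooth symplectic variety $\Hilb^r(\CC^2)^G$, where $r$ is bounded. The representation $A=\CC[[u,v]]/\tilde I$ has $\dim A^G=k$. The tangent space of $\Hilb^r(\CC^2)$ at $\tilde I$ is the $G$-module $A+A^*-A\otimes A^*\otimes(2-\rho)$ \cite{Nak}. Its invariant part has dimension
\[
2k-\frac1{|G|}\sum_{\gamma\in G}|\chi_A(\gamma)|^2(2-\chi_\rho(\gamma))\le2k.
\]
Under the scaling action on $\CC^2$, punctual schemes have limits at infinity. They therefore lie in Bia\l ynicki-Birula strata whose tangent spaces at the fixed points have only nonpositive weights. These spaces are isotropic, because the symplectic form has weight two. So they have dimension at most $k$, as required.

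Now let $m=3$. Consider the pairs $(I,h)$, where $I\subset\mm^2$ has colength $k$ and $h\in I/\mm^k$. Restrict to the open set of those $h\in\mm^2/\mm^k$ that lie in an at most $k$-dimensional family of ideals $I$. By the above, this open set contains all equations of rational double points. Put $b=\dim\mm/\mm^k$. The pairs form a set of dimension at most $(b-3)+k$. The nonempty fibres of its projection to $I$ have dimension $b-(k-1)$. So the image has dimension at most $2k-4<2(k-1)$.
\end{proof}

Suppose an ideal $I\subset\mm^2\subset\CC[[x,y,z]]$ of finite colength contains an element whose quadratic part has rank at least two. Adding terms of high order, we find in $I$ the equation of a rational double point of type $A$. So Lemma \ref{lem:rdp} applies to $I$, unless all quadratic parts of elements of $I$ are multiples of a single square.

\begin{lemma}\label{lem:corank3}
Let $k\ge4$, and let $Y$ be an exotic component of $W_k\subset J(4,4+\kappa)$. Suppose its general member $g$ does not have corank four. Then:
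\begin{enumerate}
\item $g$ has corank three, and the quadratic parts of the linear combinations of the $g_i$ without linear term restrict on $\ker dg$ to multiples of a single square;
\item $\codim Y\ge24+8\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The corank of $g$ is at least two, since $Y$ is not the Morin component. Choose an ideal $I$ of colength $k$ between $(g)$ and $(g)+\mm^2$. Its embedding dimension is the corank of $g$. The germs contained in the ideals of a small set have codimension greater than $n(k-1)-(m-1)(k-1)=e_k$. Hence $g$ has corank three, and $\OO/(g)$ is not a quotient of the ring of a rational double point. This proves (1).

Corank three has codimension $9+3\kappa$. Use one of the $g_i$ to eliminate a variable. There remain $3+\kappa$ series $h_i\in\mm^2\subset\CC[[x,y,z]]$, whose $3$-jets vary freely. The vanishing of all their quadratic parts is $18+6\kappa$ conditions, and then (2) holds.

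Otherwise the quadratic parts are multiples of one square, which is $6(3+\kappa)-(5+\kappa)=13+5\kappa$ conditions. After linear changes, $h_1\equiv x^2$ modulo $\mm^3$ and $h_2,h_3\in\mm^3$. If the cubic part of $h_2(0,y,z)$ had distinct roots, then $h_1+ch_2$ would have type $D_4$ for general $c$. The same applies to $h_3$. So two discriminants vanish, and the total is $24+8\kappa$.
\end{proof}

\subsection{At most eight points}
The dimension statement in the next lemma is due to Jelisiejew and Keneshlou \cite{JK}, and similar counts appear in \cite{CEVV}. We need the strict inequalities, so we include the proof. We use the following result of \cite{CEVV}: all schemes of length at most seven are smoothable, and the general algebra with Hilbert function $(1,4,3)$ is not.

\begin{lemma}\label{lem:eight}
Let $k\le8$. Then $\dim\Hilb^k_0(\CC^m)=(m-1)(k-1)$, and the smoothable non-curvilinear ideals form a small set. Consequently $D_k^\kappa=0$ for all $\kappa\ge0$.
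\end{lemma}

\begin{proof}
We may assume that the embedding dimension is $m\ge3$. If $m=3$, the quadratic parts of $I$ contain a pencil, and Lemma \ref{lem:rdp} applies. Let $m\ge4$. Put $c=\dim\mm^2/I=k-1-m\le3$ and $s=\binom{m+1}2$. We compare with $(m-1)(m+c)$, and note that $s-1<(m-1)(m+1)$. The case $c=0$ is trivial.

Suppose that $\mm^2/I$ is cyclic. By Macaulay's bound it is isomorphic to $\OO/I'$, with $I'$ curvilinear of colength $c$. In suitable coordinates $I'=(x_1^c,x_2,\dots,x_m)$. A homomorphism $\mm^2\to\OO/I'$ sends every quadratic monomial other than $x_1^2$ to the socle. So the surjections depend on at most $s-1$ parameters modulo units. The total is at most $(m-1)(c-1)+s-1<(m-1)(m+c)$.

The remaining Hilbert functions are $(1,4,2)$, $(1,5,2)$, $(1,4,3)$ and $(1,4,2,1)$. The first three give Grassmannians of dimensions $16$, $26$, $21$, to be compared with $18$, $28$, $21$. In the third, the smoothable ideals form a proper closed subset.

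For $(1,4,2,1)$, the graded ideal is dual to a cubic form together with a pencil of quadrics containing its partial derivatives. This gives $3+8$ parameters if the cubic is a cube. Otherwise the cubic involves two variables, and there are $7$ parameters. The cubic terms of the eight quadratic generators add at most $8$. The total is at most $19<21$.

It follows that $[Z_k(T)]^{\vir}=(k-1)!\,[\CHilb^k(T)]$, and \eqref{eq:damon} gives $D^\kappa_k=0$.
\end{proof}

We also need a standard consequence of linkage \cite{PS}.

\begin{lemma}\label{lem:link}
Let $g\in J(m,n)$ and $K=(g_1,\dots,g_m)$. If $K$ has finite colength and $\dim (g)/K\le7$, then $\OO/(g)$ is smoothable.
\end{lemma}

\begin{proof}
By Gorenstein duality, $I'=K:(g)$ has colength at most seven, and $K:I'=(g)$. Consider the pairs $(\xi',h)$, where $\xi'\subset\CC^m$ has the same length as $\OO/I'$ and $h$ is an $m$-tuple of polynomials of degree at most $\nu$ vanishing on $\xi'$. They form a vector bundle over an irreducible Hilbert scheme. For a general pair, the zero scheme of $h$ is reduced.

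Approach $(V(I'),(g_1,\dots,g_m))$ along a curve of general pairs. The zeros of $h$ near the origin form a finite flat Gorenstein family. In its algebra, the annihilator of the ideal of $\xi'$ is the dual of $\OO_{\xi'}$, and hence a subbundle. It defines a flat family with special fibre $\OO/(g)$ and reduced general fibre.
\end{proof}

\section{A local model for germs of corank four}\label{sec:model}

From now on $m=4$ and $n=4+\kappa$. We write $Q_i$ for the homogeneous quadratic part of $g_i$.

\subsection{The blow-up}
Blow up the closed point of $\operatorname{Spec}\OO$. Let $E\cong\PP^3$ be the exceptional divisor, and let $\LL=\OO(-E)$. For $a\ge-3$, the sheaf $\LL^a$ has no higher cohomology and $H^0(\LL^a)=\mm^a$, where $\mm^a=\OO$ for $a\le0$. For a finite subscheme $\zeta$ of the blow-up, supported on $E$, let $I_a\subset\mm^a$ be the ideal of sections of $\LL^a$ that vanish on $\zeta$. Then $\mm^bI_a\subset I_{a+b}$.

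\begin{lemma}\label{lem:indep}
Suppose that $\zeta$ has length $j$ and that $\Gamma=\zeta\cap E$ imposes independent conditions on quadrics. Then $\dim\mm^a/I_a=j$ for $a\ge2$. The quadratic parts of the elements of $I_2$ form the space $\cQ$ of all quadrics containing $\Gamma$.
\end{lemma}

\begin{proof}
Filter $\LL^a|_\zeta$ by the images of the $\LL^b$, $b\ge a$. The $b$th graded piece is a quotient of $\OO_\Gamma(b)$, so the forms of degree $b$ map onto it. Hence $\mm^b$ maps onto the $b$th step of the filtration. Take $b=a$ for the first claim, and $(a,b)=(2,3)$ for the second.
\end{proof}

For a germ $g$ of corank four, let $\zeta(g)$ be the zero scheme of the $g_i$, regarded as sections of $\LL^2$. Then $\zeta(g)\cap E$ is the base scheme of the $Q_i$. Call $g$ \emph{admissible} if $\delta(g)<\infty$, the base scheme is finite, and the $Q_i$ span a space of dimension at least four.

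In that case $\zeta(g)$ is finite, and the base scheme is a proper subscheme of a complete intersection of three quadrics. By the Cayley--Bacharach theorem \cite{EGH}, every such subscheme imposes independent conditions on quadrics. So Lemma \ref{lem:indep} applies to all subschemes of $\zeta(g)$.

Consider the admissible germs for which $\zeta(g)$ contains a member of a given $b$-dimensional family of schemes of length $j$. It follows that they have codimension at least
\begin{equation}\label{eq:count}
4n+nj-b .
\end{equation}
We have $b\le3j$ if the schemes are curvilinear at each point. By Lemma \ref{lem:eight}, we also have $b\le 3j$ if $j\le8$. Indeed, a point of length $i$ then contributes at most $3+3(i-1)$ parameters.

\begin{lemma}\label{lem:koszul}
Let $(g_1,\dots,g_4)$ be admissible, with ideal $K$ and zero scheme $\zeta$ of length $j$. Then
\[
\dim\OO/K=16+j,\qquad K:\mm^3=I_2,\qquad K:\mm^2=K+I_3 .
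\]
\end{lemma}

\begin{proof}
Twist the Koszul resolution of $\OO_\zeta$ by $\LL^5$ and take sections. We obtain an exact sequence
\[
0\to\OO\to\OO^{\oplus4}\to\mm^{\oplus6}\to(\mm^3)^{\oplus4}\to\mm^5\to H^0(\LL^5|_\zeta)\to0 .
\]
Hence $I_5=\mm^3K\subset K$. Without its last term, the sequence is a subcomplex of the Koszul resolution of $\OO/K$. The quotient complex has Euler characteristic $70-4\cdot15+6=16$. So $\dim\OO/K=16+j$.

Since $I_5\subset K$, we have $I_2\subset K:\mm^3$ and $K+I_3\subset K:\mm^2$. The ideals $K+\mm^3$ and $K+\mm^2$ have colengths $11$ and $5$. By Gorenstein duality, $K:\mm^3$ and $K:\mm^2$ have colengths $5+j$ and $11+j$. By Lemma \ref{lem:indep}, $I_2$ and $I_3$ have colengths $5+j$ and $15+j$. As $\mm K\subset I_3$ and $Q_1,\dots,Q_4$ are independent, $K+I_3$ has colength $11+j$. Both inclusions are therefore equalities.
\end{proof}

Keep this notation, and put $\cQ_K=\langle Q_1,\dots,Q_4\rangle\subset\cQ$. Multiplication by $h\in I_2$ sends $\mm^2$ to the socle of $\OO/K$, which we identify with $\CC$. This defines a linear form $q_h$ on quadrics, that is, a symmetric $4\times4$ matrix. By Lemma \ref{lem:koszul} and duality, $h\mapsto q_h$ maps $I_2$ onto the six-dimensional space $\cQ_K^\perp$, with kernel $K+I_3$.

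If the quadratic part of $h$ lies in $\cQ_K$, then $h\in K+\mm^3$. In that case $hI_2\subset K$, so $q_h\in\cQ^\perp$. We obtain a surjection between spaces of equal dimension, and hence an isomorphism
\begin{equation}\label{eq:iso}
\cQ/\cQ_K\ \cong\ \cQ_K^\perp/\cQ^\perp .
\end{equation}

\subsection{Admissible exotic components}

\begin{proposition}\label{prop:four}
Let $Y$ be an exotic component of $W_k\subset J(4,4+\kappa)$ whose general member $g$ is admissible. Let $\zeta=\zeta(g)$ have length $j$, and let $K=(g_1,\dots,g_4)$.
\begin{enumerate}
\item[(a)] If $\kappa=0$, then $k\ge25$ and $\zeta$ is not curvilinear.
\item[(b)] Let $\kappa=1$. If $\zeta$ is curvilinear and $\zeta\cap E$ has length at most three, then $Y$ is regular, $k=14+j$, and $g_5\in K+I_3$.
\item[(c)] Let $\kappa=2$. If $\zeta$ is curvilinear and the $Q_i$ are independent, then $Y$ is regular and $k=9+j$.
\end{enumerate}
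\end{proposition}

\begin{proof}
(a) Corank four has codimension $16$, so $k\ge17$. By Lemma \ref{lem:koszul}, $\zeta$ has a subscheme of length $k-16$. If $k\le24$ or $\zeta$ is curvilinear, then \eqref{eq:count} gives $\codim Y\ge k>e_k$, a contradiction.

We prove (b) and (c) together. The ideal of $\zeta$ has four generators at each point. So four general linear combinations of the $g_i$ generate it there, and they have no other common zero on the threefold $E$. Since $Y$ is $\mathrm{GL}(V)$-invariant, $(g_1,\dots,g_4)$ is admissible with zero scheme $\zeta$. Put $k'=\dim(g)/K$. Then $\delta(g)=16+j-k'$.

Fix $\zeta$, and consider the tuples in $I_2^{\oplus n}$ whose first four entries are admissible with zero scheme $\zeta$. In case (c) we also require the $Q_i$ to be independent. Suppose that the value $k'$ occurs only in codimension at least $c$ in $I_2^{\oplus n}$. As in \eqref{eq:count}, we get
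\begin{equation}\label{eq:chain}
4n+(\kappa+1)j+c\le\codim Y\le(\kappa+1)(k-1)\le(\kappa+1)(15+j-k').
\end{equation}
Thus $c\le10-2k'$ if $\kappa=1$, and $c\le21-3k'$ if $\kappa=2$.

Write $q_a=q_{g_a}$ for $a\ge5$. If the $q_a$ are linearly independent, then
\[
k'=\kappa+r+1,\qquad\text{where }r=4-\dim\textstyle\bigcap_a\ker q_a .
\]
The three terms count the generators of $(g)/K$, their multiples by $\mm$ modulo the socle, and the socle.

The quadrics $Q_1,\dots,Q_4$ vary freely in $\cQ$. For fixed $g_1,\dots,g_4$, the $q_a$ vary freely in $\cQ_K^\perp$. So we may count conditions on the variety of tuples $(Q_1,\dots,Q_4;q_5,\dots,q_n)$ with independent $Q_i\in\cQ$ and $q_a(Q_i)=0$. It has dimension $4\dim\cQ+6\kappa$. Where the $q_a$ are independent modulo $\cQ^\perp$, the fibres of the projection to $(q_a)$ have dimension $4\dim\cQ-4\kappa$. On this part, a condition on the $q_a$ therefore has at least the codimension that it has among all $\kappa$-tuples of symmetric matrices.

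In case (c), the forms $q_5,q_6$ are independent modulo $\cQ^\perp$ by \eqref{eq:iso}. The pairs of symmetric matrices with $r=4,3,2$ form sets of dimensions $20$, $3+12$ and $4+6$. So for $k'=7,6,5$ we may take $c=0,5,10$. Only $k'=7$ satisfies $c\le21-3k'$, and it gives equality.

In case (b), symmetric matrices of ranks three and two have codimensions $1$ and $3$. The condition $q_5\in\cQ^\perp$ has codimension at least $3$, because $\dim\cQ^\perp\le3$. A matrix of rank one in $\cQ_K^\perp$ is a multiple of the evaluation at one of the finitely many base points. So rank one has codimension at least $5$. If $q_5=0$, then $g_5\in K:\mm^2$ and $k'\le2$. Moreover, $k'\le1$ means $g_5\in K:\mm$, and $k'=0$ means $g_5\in K$. Since $\dim I_2/K=11$, we obtain the following table.
\[
\begin{array}{c|ccccccc}
k'&6&5&4&3&2&1&0\\ \hline
c&0&1&3&5&6&10&11\\
10-2k'&-2&0&2&4&6&8&10
\end{array}
\]
Only $k'=2$ is possible, and it gives equality. In that case $q_5=0$, so $g_5\in K+I_3$.

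In both cases equality holds throughout \eqref{eq:chain}. So $\codim Y=e_k$ and $k=\delta(g)=16+j-k'$. The algebra $\OO/(g)$ is smoothable by Lemma \ref{lem:link}.
\end{proof}

\section{Equivariant restriction to a test family}\label{sec:test}

Let $\ell\in\{1,2,3\}$, $\kappa=\ell-1$, and $k=k_\ell+j$ with $j\ge0$. Let $(d_1,\dots,d_n)$ be as in \eqref{eq:table}. For $\ell=3$, let $S\subset J(4,n)$ be the set of germs of corank four. For $\ell=1,2$, let $S$ be the set of germs of corank four whose quadratic parts $Q_i$ are linearly dependent. The variety $S$ is irreducible. Its codimension is $16+7$, $20+6$, $24$ for $\ell=1,2,3$, which is $(k_\ell-1)\ell$ in each case.

\subsection{Components with a tail}
Let $U'\subset J(4,n)$ be the open set defined by two conditions:
\begin{itemize}
\item $Q_1,Q_2,Q_3$ meet transversally in eight points of $\PP^3$;
\item if $\ell\ge2$, the $Q_i$ with $d_i=2$ are independent and have at most three common zeros.
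\end{itemize}
The variety $S\cap U'$ is smooth. For $g\in S\cap U'$ we define $\hat g$ as follows. If $\ell=3$, then $\hat g=g$. If $\ell\le2$, subtract from $g_n$ the unique linear combination of $g_1,\dots,g_{n-1}$ with the same quadratic part. In all cases $\hat g_i\in\mm^{d_i}$.

Remove from $U'$ those $g\in S\cap U'$ for which the parts of degree $d_i$ of the $\hat g_i$ have at least two common zeros. This is a closed set; call its complement $U$.

For $g\in U$ of corank four, the curve $g_1=g_2=g_3=0$ has eight smooth branches. Their strict transforms are disjoint, are transversal to $E$, and together contain $\zeta(g)$. In particular, $\zeta(g)$ is curvilinear whenever it is finite. Define the closed subset
\[
Y_j=\{g\in S\cap U:\ \text{on some branch, }\operatorname{ord}\hat g_i\ge d_i+j\text{ for all }4\le i\le n\}
\]
of $U$. Then $Y_0=S\cap U$. For $j\ge1$ the branch is unique. Parametrise it by a linear form $x$. Local equations of $Y_j$ in $S$ are
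\begin{equation}\label{eq:equations}
\text{the coefficients of }x^{d_i+b}\text{ in }\hat g_i\text{ along the branch},\qquad 4\le i\le n,\quad 0\le b<j .
\end{equation}
Adding a multiple of $x^{d_i+b}$ to $\hat g_i$ changes just the corresponding coefficient. So $Y_j$ is smooth, of codimension $(k_\ell-1)\ell+j\ell=e_k$.

\begin{proposition}\label{prop:tail}
The exotic components of $W_k$ that meet $U$ are the closures of the connected components of $Y_j$. They are all regular.
\end{proposition}

\begin{proof}
We first show that $Y_j\subset W_k$. If $\ell=1$ and $g\in S\cap U$, then $\delta(g)$ is the sum of the orders of $\hat g_4$ on the eight branches. At least seven of these orders equal three. So in this case $W_k\cap S\cap U=Y_j$.

If $\ell\ge2$ and $g\in Y_j$, let $\zeta$ be the subscheme of length $j$ of the strict transform of the special branch. Then $\hat g_i\in I_{d_i}$ for all $i$. For $\ell=3$, the ideal $(g)$ is spanned modulo $I_3$ by the six $g_i$. Lemma \ref{lem:indep} gives $\delta(g)\ge15+j-6=k$. For $\ell=2$, it is spanned modulo $I_4$ by $\hat g_5$ and the elements $g_i$, $x_ag_i$ with $i,a\le4$. This gives $\delta(g)\ge35+j-21=k$.

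Now let $g$ be the general member of an exotic component $Y$ that meets $U$. Suppose that $g$ does not have corank four. By Lemma \ref{lem:corank3}(1), some pencil in $\langle Q_1,Q_2,Q_3\rangle$ restricts on a plane to multiples of a square. The base scheme of this pencil contains a double line. This contradicts the transversality of $Q_1,Q_2,Q_3$. So $g$ has corank four.

Let $\ell=1$. By Proposition \ref{prop:four}(a), $g$ is not admissible. Since $\delta(g)<\infty$ by \eqref{eq:finite}, the $Q_i$ are dependent. Thus $g\in W_k\cap S\cap U=Y_j$, and $\codim Y=e_k$. We have $\delta(g)=k$, because $Y_{j+1}$ has larger codimension. The algebra is a complete intersection, so it is smoothable, and $Y$ is regular.

Let $\ell\ge2$. Proposition \ref{prop:four}(b),(c) shows that $Y$ is regular and that $\zeta(g)$ has length $j$. For $\ell=2$ it also gives $g_5\in K+I_3$. Since $\mm K\subset I_3$, this means that $g\in S$ and $\hat g_5\in I_3$. In both cases each $\hat g_i$ vanishes on $\zeta(g)$ as a section of $\LL^{d_i}$. By the definition of $U$, the scheme $\zeta(g)$ lies on a single branch. Hence $g\in Y_j$.

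Thus $Y\cap U$ is a connected component of $Y_j$. Conversely, a connected component of $Y_j$ has codimension $e_k$ and consists of germs of corank four. It cannot lie in the Morin component, which is irreducible of the same dimension. So it lies in an exotic component.
\end{proof}

\subsection{The non-vanishing theorem}

\begin{theorem}\label{thm:nonvan}
If $\ell\in\{1,2,3\}$ and $k\ge k_\ell$, then $D_k^{\ell-1}\ne0$.
\end{theorem}

\begin{proof}
Let $H=\CC^*\times\CC^*$. The first factor acts by $g_i(x)\mapsto t^{d_i}g_i(x/t)$, and the second scales $g_4,\dots,g_n$. The sets $U$, $S$ and $Y_j$ are invariant. By Lemma \ref{lem:support} and Proposition \ref{prop:tail}, the class $D_k^{\ell-1}|_U$ is a combination, with positive coefficients, of all the connected components of $Y_j$.

Fix quadrics $F_1,F_2,F_3$ that meet transversally in points $p_1,\dots,p_8$. Consider the vector space of $\ell$-tuples $(F_4,\dots,F_n)$ of forms of degrees $d_4,\dots,d_n$. The tuples vanishing at $p_a$ form a subspace $\Delta_a$ of codimension $\ell$. The germ $(F_1,\dots,F_n)$ lies in $S\cap U$ unless one of the following happens:
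\begin{itemize}
\item the tuple lies in two of the $\Delta_a$ (codimension $2\ell$);
\item $\ell=2$ and $F_4$ vanishes at four of the $p_a$ (codimension $4$);
\item $\ell=3$ and the six quadrics are dependent (codimension $5$).
\end{itemize}
Each of these codimensions is at least $\ell+1$. So a general linear subspace $\Lambda$ of dimension $\ell+1$ gives an $H$-equivariant map $\Lambda\setminus0\to U$. Moreover, $\PP\Lambda$ meets each $\PP\Delta_a$ transversally in one point. The first factor of $H$ acts trivially on $\Lambda$. Writing $t$ also for its equivariant parameter, we have
\[
H_H^*(\Lambda\setminus0)=H^*(\PP^\ell)[t].
\]

For the first factor, a monomial of degree $b$ in $g_i$ has weight $d_i-b$. The variety $S$ contains all germs with $g_i\in\mm^{d_i}$. So the weights of its normal bundle along $\Lambda\setminus0$ are positive. Let $w>0$ be their product. If $j=0$, the restriction of $D_k^{\ell-1}$ to a point of $\PP\Lambda$ is a positive multiple of $wt^{e_k}$, and we are done.

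Let $j\ge1$. The preimage of $Y_j$ in $\PP\Lambda$ consists of the eight points $\PP(\Lambda\cap\Delta_a)$. At each of them, the $\ell$ equations \eqref{eq:equations} with $b=0$ restrict to local coordinates on $\PP\Lambda$. The other equations vanish on $\Lambda$, and they correspond to normal directions of weight $-b$. By the excess intersection formula, each of the eight points contributes a positive multiple of the same class
\[
w\prod_{b=1}^{j-1}(-b)^\ell\cdot t^{\,e_k-\ell}\,[\mathrm{pt}]\ \in\ H^*(\PP^\ell)[t].
\]
This class is nonzero. Hence $D_k^{\ell-1}\ne0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The exotic components up to the threshold}

\begin{proposition}\label{prop:threshold}
Let $\ell\in\{1,2,3\}$. For $9\le k<k_\ell$, the variety $W_k\subset J(4,\ell+3)$ has no exotic component. For $k=k_\ell$, its only exotic component is $S$, and $S$ is regular.
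\end{proposition}

\begin{proof}
By Proposition \ref{prop:tail}, $S$ is a regular exotic component for $k=k_\ell$. For smaller $k$ its codimension exceeds $e_k$. Suppose that $Y\ne S$ is exotic for some $9\le k\le k_\ell$, and let $g$ be its general member. Then $\codim Y\le\codim S$, which is $23$, $26$, $24$ for $\ell=1,2,3$. By Lemma \ref{lem:corank3}(2), $g$ has corank four. Also $g\notin S$. So $\ell\le2$, and the $Q_i$ are independent.

Next, the base scheme of the $Q_i$ is finite. Indeed, the $n$-tuples of quadrics containing a line have codimension at least $3n-4$. Any other irreducible curve carries a five-dimensional family of five-tuples of points imposing independent conditions on quadrics. So the $n$-tuples containing such a curve have codimension at least $5n-15+5\ge3n-4$. A base curve would thus give $\codim Y\ge7n-4$. This is $24$ for $\ell=1$ and $31$ for $\ell=2$, which is too large. Hence $g$ is admissible.

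For $\ell=1$ this contradicts Proposition \ref{prop:four}(a).

Let $\ell=2$. If $\zeta(g)$ has length at least four, then \eqref{eq:count} gives $\codim Y\ge20+20-12=28$. The non-curvilinear schemes of length three supported on $E$ depend on $3+4$ parameters. If $\zeta(g)$ is one of them, then $\codim Y\ge20+15-7=28$. So $\zeta(g)$ is curvilinear of length at most three. Proposition \ref{prop:four}(b) now gives $g_5\in K+I_3$. This contradicts the independence of the $Q_i$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:first}]
By Theorem \ref{thm:virtual}, the identity \eqref{eq:conj} is equivalent to $D_k^{\ell-1}=0$. By Lemma \ref{lem:eight}, it holds for $k\le8$ and all $\ell$.

Let $\ell\le3$ and $9\le k\le k_\ell$. Consider the evaluation $c_i\mapsto c_i(V-T)$ on universal bundles with $\rk T=4$ and $\rk V=n=\ell+3$. Its kernel is spanned by the Schur determinants whose diagrams contain a $5\times(n+1)$ rectangle \cite{FP}. So it is injective in degrees below $25$, $30$, $35$ for $\ell=1,2,3$. The degree of $D_k^{\ell-1}$ is at most $23$, $26$, $24$, respectively. Hence this polynomial is determined by its value on $J(4,n)$.

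Apply Lemma \ref{lem:support} with $U=J(4,n)$ and the full group, together with Proposition \ref{prop:threshold}. The value is zero for $k<k_\ell$. For $k=k_\ell$ it is a positive integer multiple of $[S]$.

The germs of corank four have class $\Eu(T^*\otimes V)$. For $\ell=3$ this equals $\det(c_{6+j-i}(V-T))$. For $\ell\le2$, the variety $S$ is the locus in corank four where the map $V^*\to\Sym^2T^*$ is not injective. By the Porteous formula \cite[\S14.4]{Ful}, its class is $\Eu(T^*\otimes V)\,c_{8-\ell}(\Sym^2T^*-V^*)$. This proves Theorem \ref{thm:first}.

We have also shown that \eqref{eq:conj} holds for all $k<k_\ell$. Together with the residue formula of \cite{BS12}, this gives Theorem \ref{thm:main}(1).

Finally, let $k\ge k_\ell$. Theorem \ref{thm:nonvan} gives $D_k^{\ell-1}\ne0$ for $\ell\le3$. Lemma \ref{lem:theta}(3) extends this from $\ell=3$ to all larger $\ell$. So \eqref{eq:conj} fails, and Proposition \ref{prop:detect} gives Theorem \ref{thm:main}(2).
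\end{proof}

\end{document}
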